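\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Homogeneous spaces with frames of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected locally compact group and $H$ a proper closed subgroup. We show that $L^2(G/H)$ has a frame of translates of one function if and only if the commutator subgroup of $G$ preserves no probability measure on $G/H$, and that there is then even an orthonormal basis of translates. F\"uhr and Oussa had obtained frames for trivial $H$ and exponential, non-nilpotent $G$. We also determine when $L^p(G/H)$, $1<p<\infty$, has an unconditional frame of translates, and which unitary representations of $G$ of infinite multiplicity have a frame in one orbit.
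\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are locally compact and second countable, Hilbert spaces are complex and separable, and representations are strongly continuous. We write $G'$ for the closure of the commutator subgroup of $G$. Given a closed subgroup $H$, we fix a quasi-invariant Radon measure $\mu$ on $X=G/H$, and call
\[
\lambda_{X,p}(g)f(x)=\Big(\frac{dg_*\mu}{d\mu}(x)\Big)^{1/p}f(g^{-1}x),\qquad g\in G,
\]
the \textbf{translates} of $f\in L^p(X)$. Up to isometric equivalence, this action does not depend on $\mu$. The representation $\lambda_X=\lambda_{X,2}$ is unitary, and for trivial $H$ it is the left regular representation.

A countable family $(\eta_i)$ in a Hilbert space is a \textbf{frame} if, for some $0<A\le B<\infty$ and all $f$,
\[
A\|f\|^2\le\sum_i|\ip{f}{\eta_i}|^2\le B\|f\|^2 ,
\]
and it is a \textbf{Bessel family} if the second inequality holds. In a Banach space, $(\eta_i)$ is an \textbf{unconditional frame} if there are bounded linear functionals $c_i$ with $f=\sum_ic_i(f)\eta_i$ unconditionally for all $f$. Every frame of a Hilbert space is an unconditional frame.

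\begin{definition}
An \textbf{orbit frame} of a unitary representation $\pi$ is a frame of the form $(\pi(\gamma)\varphi)_{\gamma\in\Gamma}$ with $\Gamma\subset G$ countable. \textbf{Orthonormal orbit bases} are defined likewise. The space $X$ \textbf{is FT} if $\lambda_X$ has an orbit frame.
\end{definition}

As noted in \cite{FO}, allowing repetitions in $\Gamma$ does not affect the existence of orbit frames. The earlier results closest to ours are the following.

\begin{remark}\label{known}
\text{ }\newline
(a) The group $\R^d$ is not FT \cite{CDH}. The space $L^p(\R^d)$ has an unconditional frame of translates for $2<p<\infty$ \cite{FOSZ}, and has none for $1\le p\le2$ \cite[Theorem 1.1 and Section 4.1]{LT}.\newline
(b) The main theorem of F\"uhr and Oussa \cite{FO} states that exponential solvable Lie groups are FT unless they are nilpotent, in which case it makes no assertion. They also show that nonunimodular type I groups are FT and that nondiscrete [IN]-groups are not. They conjecture that only discrete groups have Riesz bases of translates.\newline
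(c) Oussa \cite{Ou} constructs nearly tight orbit frames for all infinite-dimensional irreducible representations of exponential groups and of connected semisimple Lie groups with finite center. His underlying storage theorem does not require irreducibility, so it can be applied to regular representations too. It assumes that a sequence $\pi(h_m)$, and the conjugates by it of certain elements near the identity, tend weakly to zero. Orthonormal orbit bases for square-integrable representations of nilpotent groups were constructed in \cite{GR}.
\end{remark}

We extend the problem of \cite{FO} from groups to their homogeneous spaces.

\begin{question}\label{quest}
Which homogeneous spaces are FT, and which of them have orthonormal bases of translates?
\end{question}

Theorem \ref{main} answers both parts for every connected group $G$ and every $H\ne G$: \emph{each of the two properties holds exactly when $X$ carries no $G'$-invariant probability measure}. For instance, the images of a single function under suitable rigid motions form an orthonormal basis of $L^2(\R^2)$. Theorem \ref{mainLp} gives the corresponding classification in $L^p$. Theorem \ref{mainrep} treats general unitary representations, and gives a necessary and sufficient condition for those of infinite multiplicity.

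\begin{remark}
The idea of hiding a small, distant copy of a target vector in the generator, and recovering it from many translates, appears in \cite{FOSZ}. Its recovery by translates that cluster near one group element is the mechanism of \cite{Ou}. We use it with two additions. First, the required decay of conjugates is deduced from weak mixing of $G'$ alone, by means of Moore's theorem on the Mautner phenomenon \cite{Mo}. Second, the translates are kept exactly orthonormal.
\end{remark}

We refer to \cite{Fo} and \cite{HN} for harmonic analysis and Lie theory, and single out two standard facts. A unitary representation is \textbf{weakly mixing} if it has no nonzero finite-dimensional invariant subspace. If $\pi$ is weakly mixing, so is $\pi\otimes\overline\pi$; if not, $\pi\otimes\overline\pi$ has a nonzero fixed vector \cite{BR}. Next, a connected group $G$ has compact normal subgroups $K_1\supset K_2\supset\cdots$ shrinking to $\{e\}$ such that each $G/K_n$ is a Lie group \cite{MZ}. In a unitary representation on $\cH$, the spaces $\cH^{K_n}$ of $K_n$-fixed vectors are invariant and increasing, and their union is dense.

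\section{Necessary criteria}

We first treat homogeneous spaces, and then representations of infinite multiplicity. An example at the end of the section shows that the first result depends on transitivity.

\begin{lemma}\label{measure}
Let $X=G/H$, let $N$ be a closed normal subgroup of $G$, and put $L=\overline{NH}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda_X|_N$ is not weakly mixing.
\item[(b)] $X$ carries an $N$-invariant probability measure.
\item[(c)] $L/H$ carries an $L$-invariant probability measure.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_1,\dots,f_k$ is an orthonormal basis of an $N$-invariant subspace, then $k^{-1}\sum|f_i|^2\mu$ is an $N$-invariant probability measure. Conversely, let $m$ be such a measure. By normality every $g_*m$ is $N$-invariant. Averaging these measures against a strictly positive probability density on $G$ gives an $N$-invariant probability measure equivalent to $\mu$, and the square root of its density is fixed by $\lambda_X(N)$. Thus (a) and (b) are equivalent. Clearly (c) implies (b).

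Assume (b) and disintegrate $m$ over $G/L$. Since $N$ is separable and acts trivially on $G/L$, almost all fiber measures are $N$-invariant. Translate one of them to the fiber $L/H$ and average it over $L$ as above. We obtain an $N$-invariant probability measure $m_1$ in the quasi-invariant class of $L/H$. For $l\in L$, the density $dl_*m_1/dm_1$ is $N$-invariant. As $N$ is normal, its lift to $L$ is invariant, modulo null sets, under right translation by the dense subgroup $NH$. Hence it is constant, and $l_*m_1=m_1$.
\end{proof}

\begin{lemma}\label{factor}
Let $G$ be connected, and suppose that $X=G/H$ carries a $G'$-invariant probability measure but no $G$-invariant one. Then there is a continuous surjective homomorphism $\kappa:G\to\R^d$ with $d\ge1$ and $\kappa(H)=0$. Moreover, $\mu$ can be chosen $G$-invariant and such that the induced map $X\to\R^d$ sends it to Lebesgue measure.
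\end{lemma}

\begin{proof}
The subgroup $L=\overline{G'H}$ is normal, and $G/L$ is connected and abelian. Hence $G/L\cong\R^d\times C$ with $C$ compact, which defines $\kappa$. Let $m$ be the invariant probability measure on $L/H$ given by Lemma \ref{measure}. Then $\mu=\int_{G/L}g_*m\,d(gL)$ is $G$-invariant and, suitably normalized, projects to Lebesgue measure. It cannot be finite, so $d\ge1$.
\end{proof}

A proper closed subgroup $H$ of a connected group is a Haar null set. In this case $\mu$ has no atoms, and $L^p(X)$ is isometric to $L^p[0,1]$.

\begin{proposition}\label{nec}
Let $G$ be connected, $H\neq G$ and $1<p<\infty$. Then $L^p(X)$ has no unconditional frame of translates in either of the following cases:
\begin{enumerate}
\item[(a)] $X$ carries a $G$-invariant probability measure.
\item[(b)] $X$ carries a $G'$-invariant probability measure, and $p\le2$.
\end{enumerate}
\end{proposition}

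\begin{proof}
Suppose that $f=\sum_ic_i(f)\lambda_{X,p}(\gamma_i)\varphi$ unconditionally for all $f$.

(a) Take $\mu$ to be the invariant probability measure. Integrating the expansion shows that $\int\varphi\,d\mu\ne0$, and then that $c(f)=(c_i(f))_i\in\ell^1$. The map $c$ is bounded by the closed graph theorem, and $\|f\|_p\le\|\varphi\|_p\|c(f)\|_1$. So an infinite-dimensional reflexive space embeds in $\ell^1$, which contradicts the Schur property.

(b) By (a) we may apply Lemma \ref{factor}. Let $J:L^p(\R^d)\to L^p(X)$ be the pullback and $P:L^p(X)\to L^p(\R^d)$ the conditional expectation. Then $PJ=I$, and $P$ intertwines $\lambda_{X,p}(g)$ with translation by $\kappa(g)$. The translates of $P\varphi$ by $\kappa(\gamma_i)$, with the functionals $c_i\circ J$, form an unconditional frame of $L^p(\R^d)$. This contradicts Remark \ref{known}(a).
\end{proof}

As in \cite{FO}, a representation $\pi$ has \textbf{infinite multiplicity} if $\pi\simeq\infty\cdot\pi$.

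\begin{theorem}\label{infmult}
Let $G$ be connected. If a unitary representation $\pi$ of infinite multiplicity has an orbit frame, then $\pi|_{G'}$ is weakly mixing.
\end{theorem}

\begin{proof}
Suppose that $\pi|_{G'}$ is not weakly mixing. Orbit frames project to orbit frames of subrepresentations. It therefore suffices to find a subrepresentation $\pi_0$ such that $\infty\cdot\pi_0$ has none. Some $\cH^{K_n}$ contains a nonzero finite-dimensional $G'$-invariant subspace, so we may assume that $G$ is a Lie group.

Let $(\tau,V)$ be a finite-dimensional irreducible subrepresentation of $\pi|_{G'}$, and let $V\otimes\cK$ be its isotypic subspace. Each $\pi(g)$ maps this subspace onto itself or onto an orthogonal one. By connectedness it is invariant, and we let $\pi_0$ be the corresponding subrepresentation. Since $\pi_0(g)$ normalizes $B(V)\otimes I$, we have $\pi_0(g)=\alpha(g)\otimes\beta(g)$ with unitaries $\alpha(g),\beta(g)$ that are unique up to scalars.

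Now $\beta$ is a continuous projective representation of $G/G'$, which is a quotient of a vector group. Multipliers on a vector group are given by alternating forms \cite{Ba}. Splitting off the radical of the form and applying the Stone--von Neumann theorem, we find that each $\beta(g)$ is a scalar multiple of an operator
\[
U(x)=W(z)\otimes\chi(t),\qquad x=(z,t)\in\R^{2r}\times\R^s .
\]
Here $r,s\ge0$, $\chi$ is a unitary representation of $\R^s$, and $W$ is the irreducible solution of $W(z)W(z')=e^{i\omega(z,z')}W(z+z')$ for a symplectic form $\omega$.

Assume that $((\alpha_i\otimes U(x_i)\otimes I)\varphi)_i$ is a frame of $V\otimes\cK\otimes\ell^2$ with bounds $A,B$, where the $\alpha_i$ are unitary. Write $\varphi=\sum_{k,l}e_k\otimes\varphi_{k,l}\otimes\delta_l$ with an orthonormal basis $(e_k)$ of $V$. Testing against $e_j\otimes f\otimes\delta_l$ and summing over $j$ gives
\begin{equation}\label{multi}
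A\dim V\,\|f\|^2\le\sum_{i,k}|\ip{f}{U(x_i)\varphi_{k,l}}|^2\le B\dim V\,\|f\|^2
\end{equation}
for every $l$ and every $f\in\cK$.

Say that a projective representation $T$ of $\R^{2r}\times\R^s$ is \emph{Bessel} if $(T(x_i)\xi)_i$ is a Bessel family for some $\xi\ne0$. By \eqref{multi}, $U$ is Bessel. The property passes to complex conjugates, and from a multiple of $T$ to $T$. It also survives tensoring with any other projective representation. Indeed, if $(\xi_i)$ has Bessel bound $C$, the $\eta_i$ are unit vectors and $(b_m)$ is an orthonormal basis, then
\[
\Big\|\sum_ic_i\xi_i\otimes\eta_i\Big\|^2=\sum_m\Big\|\sum_ic_i\ip{\eta_i}{b_m}\xi_i\Big\|^2\le C\sum_i|c_i|^2 .
\]
Thus $(\overline W\otimes W\otimes W)(z)\otimes\overline\chi(t)$ is Bessel. The first factor has the same multiplier as $z\mapsto W(-z)$, so it is a multiple of it. By the spectral theorem, $\overline\chi$ is equivalent to $t\mapsto\chi(-t)$. Hence $x\mapsto U(-x)=U(x)^*$ is Bessel. For some $f\ne0$ we therefore have
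\[
\sum_l\sum_{i,k}|\ip{U(x_i)^*f}{\varphi_{k,l}}|^2\le C\|\varphi\|^2<\infty .
\]
This contradicts the lower bound in \eqref{multi}.
\end{proof}

One might hope to extend Proposition \ref{nec}(b) to all actions on nonatomic measure spaces. This fails already for $G=\R$, where $G'$ is trivial. We use cutting and stacking (see \cite{Da}) with prescribed weak limits, a familiar device in ergodic theory.

\begin{proposition}\label{flow}
There is a measure-preserving action of $\R$ on a nonatomic $\sigma$-finite space $\Omega$ whose representation $\pi$ on $L^2(\Omega)$ has an orbit frame.
\end{proposition}

\begin{proof}
List all finite tuples of rationals, each infinitely often, and put $L_1=1$. Given $I_n=[-L_n,L_n)$ and the $n$th tuple $(s_1,\dots,s_r)$, choose an integer $T_n>4(L_n+\max|s_i|)$ and set
\[
C_n=\{3iT_n,\ (3i+1)T_n-s_i:1\le i\le r\}.
\]
Then choose an integer $L_{n+1}$ with $I_n+C_n+[-T_n,T_n]\subset I_{n+1}$. The intervals $I_n+c$, $c\in C_n$, are disjoint. So $(s,c_n,c_{n+1},\dots)\mapsto(s+c_n,c_{n+1},\dots)$ embeds $\Omega_n=I_n\times\prod_{k\ge n}C_k$ in $\Omega_{n+1}$. The embeddings preserve measure if $I_n$ carries Lebesgue measure divided by $\prod_{k<n}\sharp C_k$ and each $C_k$ carries the uniform probability. Translation in the first coordinate defines a measure-preserving flow on $\Omega=\bigcup\Omega_n$.

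Let $\cH_n$ consist of the $L^2$-functions on $\Omega_n$ that depend only on the first coordinate. These spaces increase and have dense union. For $c,c'\in C_n$, the intervals $I_n+c+T_n$ and $I_n+c'$ can meet only if $c=3iT_n$ and $c'=(3i+1)T_n-s_i$ for some $i$. Hence, for $f,g\in\cH_m$ and all large $n$ belonging to a given tuple,
\begin{equation}\label{weaklim}
\ip{\pi(T_n)f}{g}=\frac1{2r}\sum_{i=1}^r\ip{\pi(s_i)f}{g}.
\end{equation}
In particular $I/2$ is a weak limit of operators $\pi(t)$, so $\pi$ has no eigenvectors.

The step functions in $\cH_n$ of mesh $1/q_n$ are spanned by translates of one indicator function. For sufficiently divisible integers $q_n\to\infty$, these spaces increase and have dense union. Thus $\pi$ has simple spectrum. If $\xi_1+i\xi_2$ is cyclic with $\xi_1,\xi_2$ real-valued, then $\xi=\xi_1+t\xi_2$ is cyclic for all but countably many $t\in\R$. Fix such a $\xi$. As there are no eigenvectors, $\varphi=\xi-\pi(1)\xi$ is cyclic too. The Ces\`aro means of
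\[
\sum_{k=-N}^{N-1}\pi(k)\varphi=\pi(-N)\xi-\pi(N)\xi
\]
tend to zero. So the closed convex cone generated by $\pi(\R)\varphi$ contains $-\varphi$, and therefore all real-valued functions. By \eqref{weaklim}, every real-valued function is a norm limit of multiples of weak limits of the orbit of $\varphi$.

Write $\Theta_v=\ip{\cdot}{v}v$. If $\pi(t_j)\varphi=v+y_j$ with $y_j\to0$ weakly, pass to a subsequence for which $(y_j)$ is Bessel. Then $N^{-1}\sum_{j\le N}\Theta_{v+y_j}\to\Theta_v$ in norm. Given an orthonormal basis $(e_k)_{k\ge1}$ of real-valued functions, we can thus approximate $\Theta_{e_k}$ within $2^{-k-1}$ by a finite positive combination of operators $\Theta_{\pi(t)\varphi}$. Summing over $k$ gives $t_j\in\R$ and $w_j>0$ with
\[
\tfrac12\|f\|^2\le\sum_jw_j|\ip{f}{\pi(t_j)\varphi}|^2\le\tfrac32\|f\|^2 .
\]
This is a continuous frame of bounded vectors with respect to the measure $\sum w_j\delta_j$. By \cite[Theorem 1.3]{FS}, every such family can be sampled, possibly with repetitions, to give a frame.
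\end{proof}

\section{Sufficient criteria}

In this section $G$ need not be connected, and $\pi$ is a unitary representation on $\cH\ne0$. We call a word in a free group \textbf{essential} if some letter has nonzero exponent sum.

\begin{definition}\label{disp}
For a sequence $(a_m)$ in $G$, consider the Borel set
\[
R=\{x\in G:\pi(a_m^{-1}xa_m)\to0\text{ weakly}\}.
\]
We say that $\pi$ is \textbf{dispersive} if $(a_m)$ can be chosen so that, for every essential word $w$ in $k$ letters, $w(x)\in R$ for almost all $x\in G^k$.
\end{definition}

Fix a dispersive $\pi$ and such a sequence, and note that $e\notin R$. A tuple $x\in G^k$ is \textbf{generic} if, for every $l\ge0$ and every essential word $w$ in $k+l$ letters, $w(x,y)\in R$ for almost all $y\in G^l$. For $l=0$ this means $w(x)\in R$. The empty tuple is generic. By Fubini's theorem, almost every extension of a generic tuple by one element is generic.

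\begin{lemma}\label{null}
$\pi(a_m)\to0$ weakly. In particular, $\dim\cH=\infty$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a weak limit point of $\pi(a_m)\xi$. For generic $(u_1,\dots,u_N)$, the vectors $\pi(u_ia_m)\xi$ are asymptotically orthogonal, so $\|\sum_i\pi(u_i)\zeta\|\le\sqrt N\|\xi\|$. Letting the $u_i$ tend to $e$ gives $N\|\zeta\|\le\sqrt N\|\xi\|$ for all $N$.
\end{proof}

A \textbf{configuration} is a set
\[
\Gamma=\{u_n^jg_n:1\le n\le r,\ j\in J_n\},
\]
where $r\geq0$, the tuple $(u_1,g_1,\dots,u_r,g_r)$ is generic, and the sets $J_n\subset\Z$ are finite. Distinct pairs $(n,j)$ give distinct elements, because their quotient lies in $R$.

The next lemma turns approximate orthogonality into exact orthogonality, at a cost that does not depend on the size of $\Gamma$. Corrections by weakly null vectors are a standard tool in the study of essential numerical ranges; compare \cite{MT}.

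\begin{lemma}\label{correct}
Let $\Gamma$ be a configuration, $\varphi\in\cH$ and $\delta>0$, and suppose that
\[
\sum_{\gamma,\gamma'\in\Gamma,\ \gamma\ne\gamma'}|\ip{\pi(\gamma)\varphi}{\pi(\gamma')\varphi}|<\delta^2 .
\]
For every finite rank orthogonal projection $Q$ and every $\eta>0$, there is $\psi$ with $\|\psi\|\le2\delta$ and $\|Q\psi\|\le\eta$ such that the vectors $\pi(\gamma)(\varphi+\psi)$, $\gamma\in\Gamma$, are pairwise orthogonal.
\end{lemma}

\begin{proof}
Let $S=\{\gamma'^{-1}\gamma:\gamma\ne\gamma'\}$, a symmetric set. Each $s\in S$ is the value of a word $g_{n'}^{-1}u_{n'}^{-j'}u_n^jg_n$. The exponent sums of this word are not all zero, and they determine $s$. Indeed, for $n\ne n'$ they determine $n,n',j,j'$, and for $n=n'$ they determine $n$ and $j-j'$. Consequently, for $s,t\in S$,
\begin{equation}\label{words}
t,\ t^2,\ s^{-1}ts\in R,\qquad s^{-1}t\in R\ \text{ if }t\ne s,\qquad ts\in R\ \text{ if }t\ne s^{-1}.
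\end{equation}
In particular, $S$ splits into two-element sets $\{s,s^{-1}\}$.

Put $c_t=\ip{\pi(t)\varphi}{\varphi}$, so that $c_{t^{-1}}=\overline{c_t}$ and $\sum_{t\in S}|c_t|<\delta^2$. Fix a unit vector $\xi$ and let $\xi_m=\pi(a_m)\xi$. For $s\in S$ choose $\alpha,\beta$ with $|\alpha|=|\beta|$ and $\alpha\overline\beta=-c_s$, and set $\psi_m=\alpha\xi_m+\beta\pi(s)\xi_m$. By Lemma \ref{null}, $\psi_m\to0$ weakly. Expanding the inner products and using \eqref{words}, we get $\|\psi_m\|^2\to|c_s|+|c_{s^{-1}}|$ and
\[
\ip{\pi(t)\psi_m}{\psi_m}\longrightarrow
\begin{cases}-c_t,&t\in\{s,s^{-1}\},\\ 0,&t\in S\setminus\{s,s^{-1}\}.\end{cases}
\]
Choose one such vector for each set $\{s,s^{-1}\}$ in turn. By weak convergence, its image under $Q$ and all its cross terms with $\varphi$ and the previously chosen vectors can be made arbitrarily small. We can thus arrange that the sum $\psi^{(1)}$ of the chosen vectors satisfies
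\[
\|\psi^{(1)}\|<\delta,\qquad\|Q\psi^{(1)}\|<\eta/2,\qquad
\sum_{t\in S}|\ip{\pi(t)(\varphi+\psi^{(1)})}{\varphi+\psi^{(1)}}|<(\delta/2)^2 .
\]
Repeat with $\varphi+\psi^{(1)}$, $\delta/2$, $\eta/2$ in place of $\varphi,\delta,\eta$, and so on. The sum $\psi=\sum_k\psi^{(k)}$ has the required properties.
\end{proof}

The main step enlarges an orthonormal system so that it captures a fixed proportion of a given vector.

\begin{lemma}\label{step}
Let $\Gamma$ be a configuration and $\varphi$ a unit vector such that $(\pi(\gamma)\varphi)_{\gamma\in\Gamma}$ is orthonormal. Let $f$ be a unit vector orthogonal to this system, and let $0<\eps<1$. Then there are a configuration $\Gamma'\supset\Gamma$ and a unit vector $\varphi'$ such that $\|\varphi'-\varphi\|<\eps$, the system $(\pi(\gamma)\varphi')_{\gamma\in\Gamma'}$ is orthonormal, and
\[
\sum_{\gamma\in\Gamma'}|\ip{f}{\pi(\gamma)\varphi'}|^2\ge\frac1{64}.
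\]
\end{lemma}

\begin{proof}
Let $k=\sharp\Gamma$. For an integer $N>8k+1$ put
\[
\rho=\frac1{4N},\qquad\eta=N^{-3},\qquad\delta=\big(3k^2N^{-1/2}+4kN\eta+N^2\eta\big)^{1/2},
\]
and fix $N$ so large that $N^{-1/2}+2\delta<\eps/2$. On the unit circle with normalized measure, let $D(z)=\sum_{|j|<N}z^j$ and $h=(1-\rho D)^{1/2}$. Since $D$ is real and $|\rho D|\le1/2$, the function $h$ is positive and continuous, with $h^2\le3/2$ and $|h-1|\le\rho|D|$. Hence
\begin{equation}\label{h}
\int|h-1|^2\le\frac1{8N},\qquad\int h\le1,\qquad\int z^jh^2=-\rho\quad(0<|j|<N).
\end{equation}

Choose $u$ so that the tuple defining $\Gamma$, extended by $u$, is generic, and so that $\|\pi(u^j)f-f\|<\eta$ for $|j|\le N^8$. Put $T_m=\pi(a_m^{-1}ua_m)$. For $j\neq0$ we have $u^j\in R$, so $T_m^j\to0$ weakly. It follows that $F(T_m)\to(\int F)I$ weakly for every continuous function $F$ on the circle. Define
\[
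\varphi_m=h(T_m)\varphi+\sqrt\rho\,\pi(a_m^{-1})f .
\]
By Lemma \ref{null}, $\varphi_m\to(\int h)\varphi$ weakly. Also $\|h(T_m)\varphi-\varphi\|^2\to\int|h-1|^2$, so $\|\varphi_m-\varphi\|<N^{-1/2}$ for large $m$. We have
\[
y_{j,m}:=\pi(u^ja_m)\varphi_m=v_{j,m}+\sqrt\rho\,\pi(u^j)f,
\]
where
\[
v_{j,m}=\pi(u^j)h(\pi(u))\pi(a_m)\varphi=\pi(a_m)T_m^jh(T_m)\varphi .
\]
The first expression shows that $v_{j,m}\to0$ weakly, and the second that $\ip{v_{j,m}}{v_{j',m}}\to\int z^{j-j'}h^2$. For large $m$, the following therefore hold for $1\le j,j'\le N^8$ and $\gamma\in\Gamma$.
\begin{enumerate}
\item[(i)] $|\ip{y_{j,m}}{y_{j',m}}|<\eta$ if $0<|j-j'|<N$. By \eqref{h}, the inner product tends to $-\rho+\rho\ip{\pi(u^{j-j'})f}{f}$.
\item[(ii)] $|\ip{y_{j,m}}{f}|>\frac34\sqrt\rho$. The inner product tends to $\sqrt\rho\ip{\pi(u^j)f}{f}$.
\item[(iii)] $|\ip{\pi(u^j)f}{\pi(\gamma)\varphi_m}|<\eta$. Since $f\perp\pi(\gamma)\varphi$, the inner product tends to $(\int h)\ip{\pi(u^j)f-f}{\pi(\gamma)\varphi}$.
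\item[(iv)] $(v_{j,m})_{1\le j\le N^8}$ has Bessel bound $2$. Its Gram matrix tends to a Toeplitz matrix with symbol bounded by $3/2$.
\end{enumerate}
Fix such an $m$. By (iv),
\[
\sum_{j=1}^{N^8}\sum_{\gamma\in\Gamma}|\ip{v_{j,m}}{\pi(\gamma)\varphi_m}|^2\le8k .
\]
Split the range of $j$ into $N^7$ blocks of $N$ consecutive integers. Some block $J$ contributes at most $8kN^{-7}<\eta^2$. Together with (iii), this gives
\begin{enumerate}
\item[(v)] $|\ip{y_{j,m}}{\pi(\gamma)\varphi_m}|<2\eta$ for $j\in J$ and $\gamma\in\Gamma$.
\end{enumerate}

The finitely many strict inequalities (i), (ii), (v) remain true when $y_{j,m}$ is replaced by $\pi(u^jg)\varphi_m$ with $g$ close to $a_m$. Choose such a $g$ for which the tuple extended by $u,g$ is generic, and put $\Gamma'=\Gamma\cup\{u^jg:j\in J\}$. For distinct $\gamma,\gamma'\in\Gamma$ we have $|\ip{\pi(\gamma)\varphi_m}{\pi(\gamma')\varphi_m}|\le3N^{-1/2}$. With (i) and (v), this shows that $\Gamma'$, $\varphi_m$ and $\delta$ satisfy the hypothesis of Lemma \ref{correct}.

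Let $Q$ project onto the span of the vectors $\pi(u^jg)^{-1}f$, $j\in J$, and take $\psi$ from that lemma with $\|Q\psi\|\le\sqrt\rho/4$. Then $\zeta=\varphi_m+\psi$ has pairwise orthogonal $\Gamma'$-translates, and $\|\zeta-\varphi\|<\eps/2$. By (ii), $|\ip{\pi(u^jg)\zeta}{f}|\ge\sqrt\rho/2$ for $j\in J$. Finally, $\varphi'=\zeta/\|\zeta\|$ satisfies $\|\varphi'-\varphi\|<\eps$. Since $\|\zeta\|\le2$, the sum in the statement is at least $N\rho/16=1/64$.
\end{proof}

\begin{theorem}\label{onb}
Every dispersive representation has an orthonormal orbit basis. The generators of such bases are dense in the unit sphere.
\end{theorem}

\begin{proof}
Let $(e_n)$ run through an orthonormal basis, taking each value infinitely often. Start with $\Gamma_1=\emptyset$, any unit vector $\varphi_1$, and $0<\eps<1$. Given $\Gamma_n$ and $\varphi_n$, let $P_n$ be the orthogonal projection onto the span of $\pi(\Gamma_n)\varphi_n$. Choose a unit vector $f\in\ker P_n$ with $(I-P_n)e_n\in\mathbb Cf$. Lemma \ref{step}, with tolerance $\eps_n=2^{-n}\eps/(1+\sharp\Gamma_n)$, yields $\Gamma_{n+1}$ and $\varphi_{n+1}$ with
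\begin{equation}\label{gain}
\|P_{n+1}(I-P_n)e_n\|\ge\tfrac18\|(I-P_n)e_n\| .
\end{equation}
The limit $\varphi=\lim\varphi_n$ exists, and $\|\varphi-\varphi_n\|\le2\eps_n$. In particular $\|\varphi-\varphi_1\|\le\eps$. With $\Gamma=\bigcup\Gamma_n$, the system $(\pi(\gamma)\varphi)_{\gamma\in\Gamma}$ is orthonormal. Let $P$ project onto its closed span.

The projection onto the span of $\pi(\Gamma_n)\varphi$ differs from $P_n$ by at most $4\eps_n\sharp\Gamma_n$ in norm, so $P_n\to P$ strongly. Pass to the limit in \eqref{gain} along those $n$ for which $e_n$ equals a given basis vector $\xi$. We get $0=\|P(I-P)\xi\|\ge\frac18\|(I-P)\xi\|$. Thus $P=I$.
\end{proof}

We turn to $L^p$. The following criterion is a form of the approximate frame argument of \cite[Section 3]{FOSZ}.

\begin{lemma}\label{baire}
Let $1<p<\infty$ and let $\mu$ be nonatomic. Suppose that for all $\varphi,f\in C_c(X)$ and $\eps>0$ there are $\varphi'\in L^p(X)$ with $\|\varphi'-\varphi\|_p<\eps$, a number $b>0$, and $\gamma_1,\dots,\gamma_N\in G$ such that
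\begin{equation}\label{star}
\sup_{|\theta_i|\le1}\Big\|\frac1N\sum_{i=1}^N\theta_i\big(b^{-1}\lambda_{X,p}(\gamma_i)\varphi'-f\big)\Big\|_p<\eps .
\end{equation}
Then $L^p(X)$ has an unconditional frame of translates.
\end{lemma}

\begin{proof}
Let $(f_n)_{n\ge1}$ be an unconditional basis of $L^p(X)$ with coefficient functionals $f_n^*$. Consider the set of all $\varphi'$ that satisfy \eqref{star} with $f=f_n$ and $\eps=2^{-n-1}/\|f_n^*\|$, for some $b,N,\gamma_i$. It is open, and it is dense by hypothesis. By Baire's theorem some $\varphi$ lies in all these sets, with data $b_n,N_n,\gamma_{n,i}$. Put
\[
Tf=\sum_n\sum_{i=1}^{N_n}\frac{f_n^*(f)}{N_nb_n}\,\lambda_{X,p}(\gamma_{n,i})\varphi .
\]
A finite subsum involving only $n\ge n_0$ differs by at most $2^{-n_0}\|f\|_p$ from a sum $\sum_{n\ge n_0}t_nf_n^*(f)f_n$ with $0\le t_n\le1$. Hence the series converges unconditionally. Likewise \eqref{star} gives $\|T-I\|\le1/2$. Applying the expansion to $T^{-1}f$ finishes the proof.
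\end{proof}

\begin{proposition}\label{Lp}
Let $1<p<\infty$ and let $\mu$ be nonatomic. Then $L^p(X)$ has an unconditional frame of translates in either of the following cases:
\begin{enumerate}
\item[(a)] $\lambda_X$ is dispersive.
\item[(b)] $p>2$, and there is a continuous surjective homomorphism $\kappa:G\to\R^d$ with $d\ge1$ and $\kappa(H)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi,f,\eps$ be as in Lemma \ref{baire}.

(a) Choose $b>0$ with $b\|f\|_p<\eps$, and then $N$ with $b^{-1}N^{1/p-1}\|\varphi\|_p<\eps/2$. Take a generic tuple $(u_1,\dots,u_N)$ with $\|\lambda_{X,p}(u_i)f-f\|_p<\eps/2$. For $\gamma_i=u_ia_m$ and $\varphi'=\varphi+b\lambda_{X,p}(a_m^{-1})f$ we have
\[
b^{-1}\lambda_{X,p}(\gamma_i)\varphi'-f=b^{-1}\lambda_{X,p}(\gamma_i)\varphi+\big(\lambda_{X,p}(u_i)f-f\big).
\]
The functions $F_i=|\lambda_{X,p}(\gamma_i)\varphi|$ satisfy $F_i^{p/2}=\lambda_X(u_ia_m)|\varphi|^{p/2}$. For $i\ne j$, this gives $\|\min(F_i,F_j)\|_p^p\le\ip{F_i^{p/2}}{F_j^{p/2}}\to0$ as $m\to\infty$. Since $\sum_iF_i\le\max_iF_i+\sum_{i<j}\min(F_i,F_j)$, it follows that $\limsup_m\|\sum_iF_i\|_p\le N^{1/p}\|\varphi\|_p$. So \eqref{star} holds for large $m$.

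(b) Here we follow the construction of \cite{FOSZ}. Choose $g$ such that $|\kappa(g)|$ exceeds the diameter of the image of $\operatorname{supp}\varphi\cup\operatorname{supp}f$ in $\R^d$, and let $T=\lambda_{X,p}(g)$. The functions $T^kf$, $k\in\Z$, have disjoint supports, and so do the $T^k\varphi$. Put
\[
b=N^{-1/2},\qquad\gamma_i=g^{2^i},\qquad\varphi'=\varphi+b\sum_{j=1}^NT^{-2^j}f .
\]
Then $\|\varphi'-\varphi\|_p=N^{1/p-1/2}\|f\|_p$. The differences $2^i-2^j$, $i\ne j$, are distinct, so the left side of \eqref{star} is at most $N^{1/p-1/2}\|\varphi\|_p+N^{2/p-1}\|f\|_p$. Both quantities tend to zero as $N\to\infty$.
\end{proof}

\section{Homogeneous spaces with FT}

For connected groups, the criteria of the last two sections match. The link is the following theorem of Moore \cite{Mo}. Let $G$ be a connected Lie group with Lie algebra $\g$, and let $Z\in\g$. Let $\mathfrak n_Z$ be the smallest ideal such that $\ad Z$ acts on $\g/\mathfrak n_Z$ semisimply with purely imaginary eigenvalues. Then, in any unitary representation, a vector fixed by $\exp\R Z$ is fixed by $\exp\mathfrak n_Z$.

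We call $Z$ \textbf{nilpotent} if $\ad Z$ is nilpotent. In that case $[Z,\g]\subset\mathfrak n_Z$, so $\R Z+\mathfrak n_Z$ is an ideal. Hence \emph{the vectors fixed by $\exp\R Z$ form a $G$-invariant subspace whenever $Z$ is nilpotent}. This is the only consequence we need.

Our main result answers Question \ref{quest}.

\begin{theorem}\label{main}
Let $G$ be connected, let $H\ne G$ be a closed subgroup, and let $X=G/H$. The following are equivalent:
\begin{enumerate}
\item[(a)] $L^2(X)$ has a frame of translates of one function.
\item[(b)] $L^2(X)$ has an orthonormal basis of translates of one function.
\item[(c)] $X$ carries no $G'$-invariant probability measure.
\item[(d)] $\overline{G'H}/H$ carries no $\overline{G'H}$-invariant probability measure.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainLp}
Let $X$ be as above. For $1<p\le2$, the space $L^p(X)$ has an unconditional frame of translates if and only if $X$ carries no $G'$-invariant probability measure. For $2<p<\infty$, it has one if and only if $X$ carries no $G$-invariant probability measure.
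\end{theorem}

\begin{theorem}\label{mainrep}
Let $\pi$ be an infinite-dimensional unitary representation of a connected group $G$, and consider the statements
\begin{enumerate}
\item[(a)] $\pi|_{G'}$ is weakly mixing;
\item[(b)] $\pi$ has an orthonormal orbit basis;
\item[(c)] $\pi$ has an orbit frame.
\end{enumerate}
Then $(a)\Rightarrow(b)\Rightarrow(c)$. All three are equivalent if $\pi$ has infinite multiplicity or if $G/G'$ is compact.
\end{theorem}

\begin{corollary}\label{examples}
There is an orthonormal basis of translates in each of the following spaces:
\begin{enumerate}
\item[(a)] $L^2(G/H)$, for $G$ connected, $G'$ noncompact and $H$ compact;
\item[(b)] $L^2(\R^d)$, $d\ge2$, under the motion group $\R^d\rtimes SO(d)$;
\item[(c)] $L^2(G/H)$, for $G$ a connected semisimple Lie group and $H$ a closed subgroup such that $G/H$ has no invariant probability measure.
\end{enumerate}
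\end{corollary}

\begin{proof}
In (a), $G'$ is noncompact and acts properly, so it preserves no probability measure. Part (b) is a special case of (a), and in (c) we have $G'=G$.
\end{proof}

In a nonabelian simply connected solvable Lie group, $G'$ is noncompact. So the case $H=\{e\}$ of Corollary \ref{examples}(a) contains the main theorem of \cite{FO}. It also covers the nilpotent groups left open there, and refutes the conjecture in Remark \ref{known}(b).

\begin{remark}
Theorem \ref{mainrep} gives an orthonormal basis of translates for every nonsingular action of a connected group that has no absolutely continuous $G'$-invariant probability measure. By Proposition \ref{flow}, the converse fails without transitivity. The last assertion of Theorem \ref{mainrep} also needs some hypothesis, as the Fourier basis of $L^2[0,1]$ shows for $G=\R$. We do not classify all representations with orbit frames. For $G=\R$, that problem amounts to describing the measure classes that contain a measure with a frame of exponentials.
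\end{remark}

It remains to deduce dispersion from weak mixing. For a unitary representation $\sigma$ and $\nu\in L^1(G)$, write $\sigma(\nu)=\int\nu(x)\sigma(x)\,dx$. Continuity of right translation in $L^1(G)$ gives
\begin{equation}\label{cont}
\|\sigma(\nu)(\sigma(x)-I)\|\to0\qquad(x\to e).
\end{equation}

\begin{lemma}\label{split}
Let $G$ be a connected Lie group, $Y\in\g$ nilpotent and $\nu\in L^1(G)$. The space of any unitary representation $\sigma$ is an orthogonal sum $\mathcal E\oplus\mathcal C$ of invariant subspaces such that:
\begin{enumerate}
\item[(a)] $\sigma(\nu)\sigma(\exp tY)\xi\to0$ as $t\to\infty$, for all $\xi\in\mathcal E$;
\item[(b)] $[Y,\g]$ lies in the Lie algebra $\mathfrak k$ of the kernel $K$ of $\sigma|_{\mathcal C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors with the convergence in (a) form a closed subspace. Let $\mathcal E$ be its largest invariant subspace, and let $\mathcal C=\mathcal E^\perp$. Suppose that (b) fails. Then there are $V\in\g$ and $k\ge1$ with $Z=(\ad Y)^kV\notin\mathfrak k$ and $[Y,Z]\in\mathfrak k$. For $V_t=k!(-t)^{-k}V$ we have, as $t\to\infty$,
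\[
V_t\to0,\qquad\Ad(\exp(-tY))V_t\to Z\pmod{\mathfrak k}.
\]
Eigenvalues are continuous and invariant under conjugation, so the image of $Z$ in $\g/\mathfrak k$ is nilpotent. For $\xi\in\mathcal C$ and $r\in\R$,
\[
\sigma\big(\exp(-tY)\exp(rV_t)\exp(tY)\big)\xi\to\sigma(\exp rZ)\xi .
\]
With \eqref{cont}, this yields
\[
\big\|\sigma(\nu)\sigma(\exp tY)\big(\sigma(\exp rZ)\xi-\xi\big)\big\|
\le\|\sigma(\nu)(\sigma(\exp rV_t)-I)\|\,\|\xi\|+o(1)\to0 .
\]
The closed span of the vectors $\sigma(\exp rZ)\xi-\xi$ is the orthogonal complement in $\mathcal C$ of the vectors fixed by $\exp\R Z$. It is invariant by Moore's theorem for $G/K$. So it lies in $\mathcal E\cap\mathcal C=0$. This means that $Z\in\mathfrak k$, a contradiction.
\end{proof}

\begin{lemma}\label{escape}
Let $G$ be connected and let $\sigma|_{G'}$ be weakly mixing. Then, for every $\nu\in L^1(G)$ and every vector $\xi$,
\[
\inf_{g\in G}\|\sigma(\nu)\sigma(g)\xi\|=0 .
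\]
\end{lemma}

\begin{proof}
If a subrepresentation factors through a quotient $G/K$, it satisfies the hypothesis for $G/K$, and $\nu$ may be replaced by its image in $L^1(G/K)$. The infimum is continuous in $\xi$, so it suffices to treat $K_n$-fixed vectors. We may therefore assume that $G$ is a Lie group, and use induction on its dimension.

Suppose first that every nilpotent element of $\g$ is central. Then the nilradical is central. It contains the derived algebra of the radical, so the radical is nilpotent, hence central. Thus $\g$ is reductive. Its semisimple part $[\g,\g]$ has no nonzero nilpotent elements, so it is compact by the Iwasawa decomposition. By Weyl's theorem $G'$ is compact, and weak mixing forces the representation space to be zero.

Otherwise, apply Lemma \ref{split} to a noncentral nilpotent $Y$, and write $\xi=\xi_{\mathcal E}+\xi_{\mathcal C}$. Since $\dim G/K<\dim G$, for each $\eps>0$ there is $g$ with $\|\sigma(\nu)\sigma(g)\xi_{\mathcal C}\|<\eps$. The image of $\exp tY$ is central in $G/K$, so replacing $g$ by $\exp(tY)g$ does not change this norm. On the other hand, $\sigma(\nu)\sigma(\exp tY)\sigma(g)\xi_{\mathcal E}\to0$. Hence the infimum is at most $\eps$.
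\end{proof}

\begin{proposition}\label{wmdisp}
Let $G$ be connected and $\pi$ a nonzero unitary representation such that $\pi|_{G'}$ is weakly mixing. Then $\pi$ is dispersive.
\end{proposition}

\begin{proof}
Let $(e_k)$ be an orthonormal basis. Apply Lemma \ref{escape} to $\sigma=\pi\otimes\overline\pi$, to $\xi=\sum_k2^{-k}e_k\otimes\overline{e_k}$, and to a strictly positive $\nu$. We obtain $a_m\in G$ with
\[
\int\nu(x)\sum_{k,l}2^{-k-l}|\ip{\pi(a_m^{-1}xa_m)e_k}{e_l}|^2\,dx
=\ip{\sigma(\nu)\sigma(a_m)\xi}{\sigma(a_m)\xi}\to0 .
\]
After passing to a subsequence, the integrand tends to zero almost everywhere. Then the set $R$ of Definition \ref{disp} is conull.

Let $R_n\subset G/K_n$ be the analogous set for the representation on $\cH^{K_n}$. Each $R_n$ is conull, and $R$ is the intersection of their preimages. It remains to see that, on the connected Lie group $G/K_n$, an essential word $w$ pulls null sets back to null sets. The map $w:(G/K_n)^k\to G/K_n$ is real analytic. Its differential at $(e,\dots,e)$ is $(Y_i)\mapsto\sum_in_iY_i$, where the $n_i$ are the exponent sums, and so it is surjective. By analyticity and connectedness, $w$ is a submersion outside a null set, which proves the claim.
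\end{proof}

\subsection*{Proof of Theorem \ref{mainrep}}
Proposition \ref{wmdisp} and Theorem \ref{onb} give $(a)\Rightarrow(b)$, and $(b)\Rightarrow(c)$ is clear. For infinite multiplicity, $(c)\Rightarrow(a)$ is Theorem \ref{infmult}.

Now let $G/G'$ be compact and assume (c). The orbit frame is infinite. Its projection to a nonzero finite-dimensional invariant subspace would be an infinite frame of vectors of equal norm, which is impossible. So $\pi$ is weakly mixing, and hence so is $\pi\otimes\overline\pi$. The $G'$-fixed vectors of $\pi\otimes\overline\pi$ carry a representation of the compact group $G/G'$, and must therefore vanish. This gives (a).\qed

\subsection*{Proof of Theorems \ref{main} and \ref{mainLp}}
In Theorem \ref{main}, $(b)\Rightarrow(a)$ is clear, $(a)\Rightarrow(c)$ follows from Proposition \ref{nec}(b), and $(c)\Leftrightarrow(d)$ from Lemma \ref{measure}. If (c) holds, then $\lambda_X|_{G'}$ is weakly mixing by the same lemma. So $\lambda_X$ is dispersive by Proposition \ref{wmdisp}, and Theorem \ref{onb} gives (b).

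The conditions of Theorem \ref{mainLp} are necessary by Proposition \ref{nec}. If $X$ has no $G'$-invariant probability measure, then $\lambda_X$ is dispersive, and Proposition \ref{Lp}(a) gives an unconditional frame of translates for every $1<p<\infty$. If $X$ has such a measure but no $G$-invariant one, then Lemma \ref{factor} and Proposition \ref{Lp}(b) give one for every $2<p<\infty$.\qed

\end{document}
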